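\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\jt}{\langle t\rangle}

\title[A short proof of linear damping for the Vlasov-HMF model]
{A short proof of linear damping around inhomogeneous stationary states of the Vlasov-HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the linear damping theorem of Faou, Horsin and Rousset for
inhomogeneous stationary states of the Vlasov-HMF model, with weaker assumptions on the
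perturbation. No elliptic function is used. Thanks to an explicit solution of the linearized
pendulum equation, one integration by parts formula handles the center, the separatrix and the
large velocities together. Two points of the original statement need a correction, which we
also prove: the rate $t^{-3}$ of the cosine mode does not improve for flatter data, and the
sine mode decays like $t^{-2}$ after an affine function of time is subtracted.
\end{abstract}

\maketitle

\section{Introduction}

The Vlasov-HMF (Hamiltonian Mean-Field) model describes particles on a circle which attract
each other through a cosine potential. Their distribution $f(t,x,v)$, where
$x\in\T=\R/2\pi\Z$ and $v\in\R$, obeys
\[
\partial_t f+\Big\{f,\frac{v^2}{2}-\phi[f]\Big\}=0,\qquad
\phi[f]=\Cc[f]\cos x+\Sc[f]\sin x,
\]
with $\{f,g\}=\partial_xf\,\partial_vg-\partial_vf\,\partial_xg$ and
\[
\Cc[f]=\int_{\T\times\R}f\cos x\,\dd x\dd v,\qquad
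\Sc[f]=\int_{\T\times\R}f\sin x\,\dd x\dd v .
\]
In integrals over $\T\times\R$, the circle has total mass one. We fix an inhomogeneous
stationary state
\begin{equation}\label{state}
\eta=G(h_0),\qquad h_0=\frac{v^2}{2}-M_0\cos x,\qquad M_0=\Cc[\eta]>0,
\end{equation}
and consider the solution $r\in C(\R_+;L^1)$ of the linearized equation
\begin{equation}\label{lin}
\partial_t r+\{r,h_0\}=\{\eta,\phi[r]\},\qquad r(0)=r^0 .
\end{equation}
The question is the decay of $\Cc(t)=\Cc[r(t)]$ and $\Sc(t)=\Sc[r(t)]$. The transport part of
\eqref{lin} is solved by the flow $\psi_t$ of the pendulum $\dot x=v$, $\dot v=-M_0\sin x$.

Around homogeneous states, Landau damping is known at the nonlinear level, see \cite{MV} for
Vlasov-Poisson and \cite{FR} for the HMF model. Around \eqref{state}, the rates $t^{-3}$ for
$\Cc$ and $t^{-2}$ for $\Sc$ were predicted by Barr\'e, Olivetti and Yamaguchi \cite{BOY},
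who traced the first one to a symmetry. The rigorous theory is due to Faou, Horsin and Rousset
\cite{FHR}. They reduce \eqref{lin} to two Volterra equations, whose kernels and sources are
correlations of the pendulum flow. Most of their work goes into the decay of these
correlations, which they derive from Fourier expansions of Jacobi functions and from
asymptotics of elliptic integrals and of the nome in each singular regime. The recent paper
\cite{FRS} has a short argument for functions supported away from the center and from the
separatrix, and refers to \cite{FHR} for the general case. Bian, Grenier, Huang and Pausader
\cite{BGHP} prove square integrability in time of the magnetization, up to modulation, for
rough data. Phase mixing in a potential well has also been studied in \cite{CL,MRV,HRSS}, in
the first of these by a commuting vector field.

We keep the general plan of \cite{FHR}, namely Volterra equations and non-stationary phase in
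action-angle variables, and we replace the analysis of special functions by one identity. If
$M_0=1$ and $(x(s),v(s))$ is a trajectory of energy $h$ with $x(0)=0$, then
\begin{equation}\label{key}
(1-h^2)\,\partial_hx(s)=\sin x(s)-\frac{v(s)}{4}\int_0^s v(s')^2\,\dd s' .
\end{equation}
This is checked by differentiating twice. It is a form of the classical formulas for the
derivatives of Jacobi functions with respect to the modulus \cite{BF}, and our contribution is
the use made of it. The identity shows that the frequency is strictly monotone. It also shows
that a suitable multiple of $\partial_h$ maps an algebra of bounded functions into itself, so
that derivatives of all orders are bounded on the whole phase space without further
computation. The decay of correlations follows by integrating by parts with this vector field.

Our proof is complete up to the standard construction of action-angle variables, a standard
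interpolation inequality, and the Paley-Wiener theorem. The printed statement of
\cite[Theorem 2.4]{FHR} has a misprinted exponent and relies on a kernel with a wrong sign. We
explain both points in Section \ref{sec:about}, with counterexamples and corrected statements.

\section{Statements of the main results}

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The constant may
depend on $\eta$, on the data and on the number of derivatives taken, but never on time, on the
point of phase space or on the Fourier index. We set $\jt=(1+t^2)^{1/2}$.

\subsection{Damping for the pendulum flow}

Up to a null set, the phase space is the union of the three charts
\[
U_\circ=\{-M_0<h_0<M_0\},\qquad U_\pm=\{h_0>M_0,\ \pm v>0\}.
\]
In each chart, we parametrize the orbit of energy $h$ by the time $s$, starting from $x=0$ and
$v=\pm\sqrt{2(h+M_0)}$, with the minus sign in $U_-$ only. If $T(h)$ is the period, the
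frequency, the angle and the action are
\[
\omega=\frac{2\pi}{T},\qquad \theta=\omega s,\qquad a=\frac1{2\pi}\int_0^Tv^2\,\dd s .
\]
As usual $\partial_ah=\omega$, the measure $\dd x\dd v$ becomes $\frac1{2\pi}\dd\theta\dd a$,
and $\psi_t(\theta,a)=(\theta+t\omega,a)$. We denote by $J_*$ the range of $a$ in $U_*$, by
$f_\ell(a)$ the Fourier coefficients in $\theta$ of a function $f$, and by $\overline f=f_0$
its orbit average. The correlation of $f$ and $\varphi$ is
\[
I_{f,\varphi}(t)=\int_{\T\times\R}f\,(\varphi\circ\psi_t)\,\dd x\dd v
-\int_{\T\times\R}f\,\overline\varphi\,\dd x\dd v .
\]
Note that $\int f\,\overline\varphi=\int\overline f\,\varphi$. For $j\ge0$ we also define
\begin{equation}\label{series}
I_{f,\varphi}^{[j]}(t)=\sum_{*\in\{\circ,\pm\}}\ \sum_{\ell\ne0}\int_{J_*}
(i\ell\omega)^{-j}f_{-\ell}\,\varphi_\ell\,e^{i\ell\omega t}\,\dd a .
\end{equation}
A function is called \emph{flat of order $p\geq0$} if it is $C^{p+1}$ and its derivatives of
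orders $1,\dots,p$ vanish at $(0,0)$.

\begin{theorem}[Decay of correlations]\label{thm:disp}
Let $p,q\ge0$ be integers, and set $\gamma=\frac{p+q}2+2$, $n=\lceil\gamma\rceil$ and
$N=\lfloor\gamma\rfloor+1$. Let $f\in C^N\cap W^{n,1}(\T\times\R)$ be flat of order $p$, and
let $\varphi\in C^N\cap W^{n,\infty}(\T\times\R)$ be flat of order $q$. Then
$I^{[0]}_{f,\varphi}=I_{f,\varphi}$, and for every $j\geq0$,
\[
\frac{\dd}{\dd t}I^{[j+1]}_{f,\varphi}=I^{[j]}_{f,\varphi},\qquad
|I^{[j]}_{f,\varphi}(t)|\lesssim\jt^{-\gamma}.
\]
\end{theorem}

The case $j=0$ contains \cite[Theorem 2.2]{FHR}, where more derivatives and a weight in $v$ are
required. The primitives $j\ge1$ come at no extra cost, and are used only in Section
\ref{sec:penrose}.

\subsection{Linear damping}

For functions on $\R_+$ we set $K*y(t)=\int_0^tK(t-s)y(s)\,\dd s$ and
$\hat K(\xi)=\int_0^\infty K(t)e^{-it\xi}\,\dd t$. We shall check in Section \ref{sec:damping}
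that
\begin{equation}\label{volt}
\Cc=F_\Cc+K_\Cc*\Cc,\qquad \Sc=F_\Sc+K_\Sc*\Sc,
\end{equation}
where
\begin{equation}\label{FK}
\begin{aligned}
F_\Cc(t)&=\int r^0\,(\cos x)\circ\psi_t\,\dd x\dd v,&\quad
K_\Cc(t)&=\int\{\eta,\cos x\}\,(\cos x)\circ\psi_t\,\dd x\dd v,\\
F_\Sc(t)&=\int r^0\,(\sin x)\circ\psi_t\,\dd x\dd v,&
K_\Sc(t)&=\int\{\eta,\sin x\}\,(\sin x)\circ\psi_t\,\dd x\dd v.
\end{aligned}
\end{equation}
A kernel $K\in L^1(\R_+)$ satisfies the \emph{Penrose criterion} if
\begin{equation}\label{penrose}
1-\hat K(\xi)\neq0\quad\text{whenever}\quad\operatorname{Im}\xi\le0 .
\end{equation}

\begin{theorem}[Linear damping]\label{thm:main}
Let $\eta$ be given by \eqref{state}, where $G$ is nonincreasing and
\begin{equation}\label{regG}
\max_{k\le10}\|\langle y\rangle^\mu G^{(k)}(y)\|_{L^\infty(-M_0,\infty)}<\infty
\quad\text{for some }\mu>2 .
\end{equation}
Let $r^0\in C^4\cap W^{3,1}(\T\times\R)$.
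\begin{itemize}
\item[(i)] If $K_\Cc$ satisfies \eqref{penrose} and $r^0$ satisfies the orthogonality condition
\begin{equation}\label{ortho}
\int_{\T\times\R}r^0\,\overline{\cos x}\,\dd x\dd v=0,
\end{equation}
then $|\Cc(t)|\lesssim\jt^{-3}$ for $t\geq0$.
\item[(ii)] If a kernel $K\in\{K_\Sc,-K_\Sc\}$ satisfies \eqref{penrose}, then the solution of
$y=F_\Sc+K*y$ satisfies $|y(t)|\lesssim\jt^{-2}$ for $t\geq0$.
\end{itemize}
\end{theorem}

The assumptions on $G$ and condition \eqref{ortho} are those of \cite[Theorem 2.4]{FHR}. There,
$\langle v\rangle^\nu\partial^\alpha r^0$ is assumed bounded for some $\nu>2$ and at least
$5+\frac{3p}2$ derivatives, where $p$ is the order of flatness of $r^0$. This implies our
assumption on $r^0$.

\subsection{About the Penrose criterion and the exponent}\label{sec:about}

Theorem \ref{thm:main} differs from the printed statement of \cite{FHR} in two ways, and both
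are forced.

The first concerns the sine mode. The kernel printed in \cite[Proposition 2.3]{FHR} is
$-K_\Sc$, whereas $\Sc$ solves the equation with kernel $K_\Sc$. Part (ii) gives the estimate
of \cite{FHR} for either sign, but it does not describe the actual dynamics, because
$\hat K_\Sc(0)=1$ for every state. In fact no assumption on $\eta$ can force $\Sc$ to decay.
The translation and Galilean invariances provide the solutions $\partial_x\eta$ and
$\partial_v\eta+t\partial_x\eta$ of \eqref{lin}. They are odd under $(x,v)\mapsto(-x,-v)$, so
they satisfy \eqref{ortho}, and they have $\Sc(t)=-M_0$ and $\Sc(t)=-M_0t$ respectively.

The neutral mode appears in \cite{Ogawa}. That $1-\hat K_\Sc$ has a double zero at the origin
is shown in \cite{BGHP}. It is also shown there, for $G'<0$, that this is the only zero and
that $\Sc$ is an affine function plus a square integrable one, and an upgrade to pointwise
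decay for smoother data is indicated. We prove the following corrected form of the estimate
on $\Sc$.

\begin{theorem}\label{thm:sine}
Let $\eta$ and $r^0$ be as in Theorem \ref{thm:main}. Then $\hat K_\Sc(0)=1$. Assume that
$1-\hat K_\Sc$ has no other zero in $\{\operatorname{Im}\xi\le0\}$, which is always the case if
$G'<0$. Then
\[
|\Sc(t)-c_0-c_1t|\lesssim\jt^{-2},\qquad t\ge0,
\]
where $c_0$ and $c_1$ are the linear forms in $r^0$ given by \eqref{c0c1}.
\end{theorem}

The second point is the exponent for $\Cc$, printed in \cite{FHR} as $\max(3,\frac{p+5}2)$,
while the argument given there leads to $\min(3,\frac{p+5}2)$. Part (i) gives the exponent $3$
for every $p$. This is at least the minimum, and it equals the maximum when $p\le1$. For $p=2$
the maximum is false, for instance around Maxwell-Boltzmann states.

\begin{proposition}\label{prop:sharp}
Assume that $G$ is smooth, that $G'<0$, and that $G$ and all its derivatives decay rapidly at
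$+\infty$. There is a Schwartz function $r^0$, flat of order exactly $2$ and satisfying
\eqref{ortho}, such that $\Cc(t)$ is not $O(t^{-\gamma})$ for any $\gamma>3$.
\end{proposition}

\subsection{Organization}

Section \ref{sec:damping} derives Theorem \ref{thm:main} from Theorem \ref{thm:disp}, and
Section \ref{sec:aa} proves Theorem \ref{thm:disp}. These two sections form the whole proof of
linear damping. Section \ref{sec:penrose} deals with the two corrections and is not used
elsewhere.

\section{Proof of the linear damping Theorem \ref{thm:main}}\label{sec:damping}

Set
\[
f_\Cc=\{\eta,\cos x\}=G'(h_0)\,v\sin x,\qquad f_\Sc=\{\eta,\sin x\}=-G'(h_0)\,v\cos x .
\]
Duhamel's formula for \eqref{lin} reads
\[
r(t)\circ\psi_t=r^0+\int_0^t\big(\Cc(s)f_\Cc+\Sc(s)f_\Sc\big)\circ\psi_s\,\dd s .
\]
We integrate it against $(\cos x)\circ\psi_t$ and $(\sin x)\circ\psi_t$, and use that the flow
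preserves the measure. The reflection $(x,v)\mapsto(-x,-v)$ commutes with the flow. Under this
reflection $\cos x$ and $f_\Cc$ are even, while $\sin x$ and $f_\Sc$ are odd. Hence the cross
terms vanish, and we obtain \eqref{volt}--\eqref{FK}.

\begin{lemma}\label{lem:kernels}
The functions $f_\Cc$ and $f_\Sc$ belong to $C^4\cap W^{3,1}$ and have zero orbit averages.
\end{lemma}

\begin{proof}
They are $C^4$ by \eqref{regG}. Their averages vanish because
$\{\eta,\varphi\}=-G'(h)\,\omega\,\partial_\theta\varphi$. Their derivatives of order at most
$3$ are $O\big(\langle v\rangle^4\sum_{k=0}^3|G^{(k+1)}(h_0)|\big)$, so it suffices to show that
\begin{equation}\label{Gint}
\int_1^\infty y^{3/2}|G^{(k+1)}(y)|\,\dd y<\infty,\qquad 0\le k\le3 .
\end{equation}
This is immediate if $\mu>5/2$. To reach $\mu>2$, we use the standard interpolation inequality
$\|u^{(k)}\|_{L^1}\lesssim\delta^{-k}\|u\|_{L^1}+\delta^{9-k}\|u^{(9)}\|_{L^1}$, valid on any
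interval of length at least $\delta$. Take $u=G'$ on $(Y,2Y)$ with $Y\geq1$. By monotonicity
$\|u\|_{L^1}=G(Y)-G(2Y)\lesssim Y^{-\mu}$, and $\|u^{(9)}\|_{L^1}\lesssim Y^{1-\mu}$. The choice
$\delta=Y^{-1/9}$ gives $\|G^{(k+1)}\|_{L^1(Y,2Y)}\lesssim Y^{1/3-\mu}$. As
$\frac32+\frac13<\mu$, summing over dyadic $Y$ proves \eqref{Gint}.
\end{proof}

We use the Paley-Wiener theorem in the following form \cite[Chapter 2, Theorem 4.1]{GLS}: if
$K\in L^1(\R_+)$ satisfies \eqref{penrose}, there is $R\in L^1(\R_+)$ such that, for every
locally integrable $F$, the unique locally integrable solution of $y=F+K*y$ is $y=F+R*F$. The
next lemma is of a classical type. We gain half a power of $t$ at a time, as in \cite{FHR}, and
the argument is shortened by noting first that $y$ is integrable.

\begin{lemma}\label{lem:volterra}
Let $\gamma\in\{2,3\}$. If $|K(t)|+|F(t)|\lesssim\jt^{-\gamma}$ and $K$ satisfies
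\eqref{penrose}, then the solution of $y=F+K*y$ satisfies $|y(t)|\lesssim\jt^{-\gamma}$.
\end{lemma}

\begin{proof}
We have $y=F+R*F\in L^1\cap L^\infty$. For $\beta=\frac12,1,\dots,\gamma$, the function
$t^\beta y$ solves the same equation with the source
\[
F_\beta(t)=t^\beta F(t)+\int_0^t(t^\beta-s^\beta)K(t-s)y(s)\,\dd s .
\]
Distinguishing $s\le t/2$ and $s\geq t/2$, we see that
$t^\beta-s^\beta\lesssim(t-s)^\beta+(t-s)^{1/2}s^{\beta-1/2}$. Therefore
\[
\|t^\beta y\|_{L^\infty}\lesssim\|F_\beta\|_{L^\infty}\lesssim\|t^\beta F\|_{L^\infty}
+\|t^\beta K\|_{L^\infty}\|y\|_{L^1}+\|t^{1/2}K\|_{L^1}\|t^{\beta-1/2}y\|_{L^\infty},
\]
which is finite by induction on $\beta$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Let $r^0_e$ be the even part of $r^0$ under the
reflection. The odd part contributes neither to $F_\Cc$ nor to \eqref{ortho}. Hence
$F_\Cc=I_{r^0_e,\cos x}$, and $K_\Cc=I_{f_\Cc,\cos x}$ by Lemma \ref{lem:kernels}. An even
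function has zero gradient at the origin, so Theorem \ref{thm:disp} applies with $p=q=1$ and
gives $|F_\Cc|+|K_\Cc|\lesssim\jt^{-3}$.

Since $M_0\sin x=-\dot v$, we have $\overline{\sin x}=0$. Hence $F_\Sc=I_{r^0,\sin x}$ and
$K_\Sc=I_{f_\Sc,\sin x}$, and Theorem \ref{thm:disp} with $p=q=0$ gives
$|F_\Sc|+|K_\Sc|\lesssim\jt^{-2}$. Both (i) and (ii) now follow from Lemma \ref{lem:volterra}.
\qed

\section{The Penrose criterion and the exponent: proofs of Theorem \ref{thm:sine} and
Proposition \ref{prop:sharp}}\label{sec:penrose}

Let $\varphi$ be $\cos x$ or $\sin x$, and let $g\geq0$ be integrable and constant on orbits.
Define a nonnegative even measure $\sigma=\sigma[g,\varphi]$ on $\R$ by
\[
\int_\R u\,\dd\sigma=\sum_*\sum_{\ell\neq0}\int_{J_*}g\,|\varphi_\ell|^2\,u(\ell\omega)\,\dd a,
\]
so that $Q(t):=I_{g\varphi,\varphi}(t)=\int e^{it\zeta}\,\dd\sigma(\zeta)$. If $Q$ is
integrable, Fourier inversion shows that $\sigma$ has the continuous density
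$\frac1\pi\operatorname{Re}\hat Q$.

On $U_+$, the map $a\mapsto\omega$ is a diffeomorphism onto $(0,\infty)$, by \eqref{omega} and
\eqref{sizes} below. Along an orbit of $U_+$, $x$ increases from $0$ to $2\pi$, and equals
$\pi$ at $\theta=\pi$. Thus $\sin x\sin\theta\geq0$, and both integrals
\[
\int_0^{2\pi}\sin x\sin\theta\,\dd\theta,\qquad
\int_0^{2\pi}\cos x\cos\theta\,\dd\theta=\int_0^{2\pi}\partial_\theta x\,\sin x\sin\theta\,\dd\theta
\]
are positive. So $\varphi_1\ne0$ on $U_+$. Keeping only this term in $\sigma$, we find that for
continuous $g$ and integrable $Q$,
\begin{equation}\label{positive}
\operatorname{Re}\hat Q(\pm\zeta)>0\quad
\text{if $g>0$ on the orbit of $U_+$ with frequency $\zeta$.}
\end{equation}
Finally, let $K$ be the kernel \eqref{FK} associated with $\varphi$. Since
$\{\eta,\varphi\}=-G'\omega\,\partial_\theta\varphi$, its primitives \eqref{series} are
\begin{equation}\label{Kj}
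K^{[j]}(t)=-\int_\R(i\zeta)^{1-j}e^{it\zeta}\,\dd\sigma(\zeta),\qquad
\sigma=\sigma[-G',\varphi],\quad j\geq1 .
\end{equation}
In particular $K^{[1]}=-Q$ for $g=-G'$.

\subsection{Proof of Theorem \ref{thm:sine}}

Write $K=K_\Sc$ and $F=F_\Sc$. All the functions $K^{[j]}$ and $F^{[j]}$ are $O(\jt^{-2})$ by
Theorem \ref{thm:disp}. By Parseval's identity and \eqref{state}, the mass of $\sigma$ is
\[
-\int G'(h_0)\sin^2x\,\dd x\dd v=-\frac1{M_0}\int\partial_x\eta\,\sin x\,\dd x\dd v
=\frac{\Cc[\eta]}{M_0}=1 .
\]
As $\sigma$ is even, \eqref{Kj} gives
\[
K^{[1]}(0)=-1,\qquad K^{[2]}(0)=K^{[4]}(0)=0,\qquad
m:=K^{[3]}(0)=\int\zeta^{-2}\,\dd\sigma>0 .
\]
With $z=i\xi$, two integrations by parts yield
\begin{equation}\label{double}
1-\hat K=-z\,\widehat{K^{[1]}}=-z^2\,\widehat{K^{[2]}},\qquad \widehat{K^{[2]}}(0)=-m .
\end{equation}
Hence $\hat K(0)=1$. If $G'<0$, then
$-\widehat{K^{[1]}}=\hat Q$ has positive real part for real $\xi\neq0$, by \eqref{positive}.
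The same holds for $\operatorname{Re}z>0$, where $\hat Q=\int(z-i\zeta)^{-1}\dd\sigma$. In that
case $1-\hat K$ has no other zero.

We now set
\begin{equation}\label{c0c1}
c_0=-F^{[2]}(0)/m,\qquad c_1=-F^{[1]}(0)/m,\qquad y(t)=\Sc(t)-c_0-c_1t .
\end{equation}
Since $K*1=1+K^{[1]}$ and $K*t=t+K^{[2]}$, we have $y=H^{[0]}+K*y$, where
\[
H^{[j]}=F^{[j]}+c_0K^{[j+1]}+c_1K^{[j+2]} .
\]
The choice \eqref{c0c1} means that $H^{[1]}(0)=H^{[2]}(0)=0$. Integrating the equation for $y$
once and then twice from $t=0$, we therefore get
\[
0=H^{[1]}+K^{[1]}*y,\qquad 0=H^{[2]}+K^{[2]}*y .
\]
A linear combination of the three equations is
\[
y=\big(H^{[0]}+2H^{[1]}+H^{[2]}\big)+K^\sharp*y,\qquad K^\sharp=K+2K^{[1]}+K^{[2]} .
\]
By \eqref{double}, $1-\widehat{K^\sharp}=-(1+z)^2\widehat{K^{[2]}}$. This equals $m$ at $z=0$
and $(1+z)^2z^{-2}(1-\hat K)$ elsewhere, so $K^\sharp$ satisfies \eqref{penrose}. Lemma
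\ref{lem:volterra} gives $|y(t)|\lesssim\jt^{-2}$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $\xi_0=2\sqrt{M_0}$, which is twice the frequency at the center. Choose a smooth $g\geq0$,
constant on orbits, compactly supported in $U_+$, and positive on the orbit of frequency
$\xi_0$. The function
\[
r^0=g\,(\cos x-\overline{\cos x})+v^3e^{-v^2}
\]
is flat of order exactly $2$ and satisfies \eqref{ortho}. Its second term is odd, so
$F_\Cc=I_{g\cos x,\cos x}$. This function decays faster than any power by Theorem
\ref{thm:disp}, and $\hat F_\Cc(\xi_0)\neq0$ by \eqref{positive}.

Suppose that $\Cc(t)=O(t^{-\gamma})$ with $\gamma>3$. Then $\hat\Cc\in C^2(\R)$, and the
identity $(1-\hat K_\Cc)\hat\Cc=\hat F_\Cc$ shows that $\hat\Cc(\xi_0)\neq0$ and that
$\hat K_\Cc$ is $C^2$ near $\xi_0$. Let $\rho$ be the density of $\sigma[-G',\cos x]$. By
\eqref{Kj}, $\operatorname{Im}\hat K_\Cc(\xi)=-\pi\xi\rho(\xi)$ for real $\xi$, so $\rho$ is
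$C^2$ near $\xi_0$.

Use a smooth cutoff in $h$ to write $-G'=g_1+g_2$, where $g_1$ is supported close to the center
and $g_2$ vanishes near it. By Theorem \ref{thm:disp} with $p$ arbitrarily large, the
contribution of $g_2$ to $\rho$ is smooth. Near $\xi_0$, the contribution of $g_1$ comes from
$\ell=2$ alone, and equals $g_1|(\cos x)_2|^2/|2\partial_a\omega|$ at the point $\zeta=2\omega$.
For small $a$, \eqref{omega} and \eqref{sizes} give $-\partial_a\omega\approx1$, hence
$\xi_0-2\omega\approx a$. Moreover $x=c\sqrt a\sin\theta+o(\sqrt a)$ with $c>0$, hence
$|(\cos x)_2|\approx a$. This contribution thus vanishes for $\zeta>\xi_0$ and is comparable to
$(\xi_0-\zeta)^2$ for $\zeta<\xi_0$. It is not $C^2$, which is a contradiction. \qed

\section{Action-angle variables}\label{sec:aa}

Rescaling $v$ and $t$, we assume that $M_0=1$. The computations below are the same in the three
charts.

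\subsection{The derivative with respect to the energy}

\begin{lemma}\label{lem:key}
Let $b=\frac12\int_0^\theta(\overline{\cos x}-\cos x)\,\dd\theta'$. Then
\begin{equation}\label{omega}
(1-h^2)\,\partial_h\omega=-\tfrac14\,\omega\,\overline{v^2}=-\tfrac14\,\omega^2a,
\end{equation}
and, the derivatives being taken at fixed $\theta$,
\begin{equation}\label{dh}
(1-h^2)\,\partial_hx=\sin x+\frac b\omega\,v,\qquad
(1-h^2)\,\partial_hv=v\cos x-\frac{v^3}4-\frac b\omega\,\sin x .
\end{equation}
\end{lemma}

\begin{proof}
We first work at fixed time $s$. Let $B(s)=\frac14\int_0^sv^2\,\dd s'$ and $Y=\sin x-Bv$. From
$\dot x=v$ and $\dot v=-\sin x$ we compute
\[
\dot Y=v\cos x-\frac{v^3}4+B\sin x,\qquad
\ddot Y=-\sin x\cos x+Bv\cos x=-Y\cos x .
\]
The function $(1-h^2)\partial_hx$ solves the same second order linear equation. Both functions
vanish at $s=0$. With $w=v(0)$, so that $w^2=2+2h$, their derivatives at $s=0$ are
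$w-w^3/4$ and $(1-h^2)/w$, which are equal. Hence $(1-h^2)\partial_h(x,v)=(Y,\dot Y)$ at fixed
$s$, which proves \eqref{key}.

At $s=T(h)$, the position $x$ equals $0$ or $\pm2\pi$ independently of $h$, and $v=w\neq0$.
Differentiating this relation gives $(1-h^2)T'=B(T)=\frac T4\overline{v^2}$, which is
\eqref{omega}. At fixed $\theta$, the time $s=\theta/\omega$ satisfies
$(1-h^2)\partial_hs=\frac s4\overline{v^2}$. We must therefore add
$\frac s4\overline{v^2}\,(v,-\sin x)$ to $(Y,\dot Y)$. This gives \eqref{dh}, because
$v^2=2h+2\cos x$ implies $\frac s4\overline{v^2}-B(s)=b/\omega$.
\end{proof}

In $U_\circ$, $2\pi a$ is the area enclosed by the orbit, so $a\approx1+h$. In $U_\pm$ we have
$2\pi a=\int_0^{2\pi}\sqrt{2h+2\cos x}\,\dd x\approx\sqrt h$, and
$\omega=\overline{v^2}/a\approx\sqrt h$ for $h\geq2$. Equation \eqref{omega} can be written
$\partial_h(1/\omega)=a/(4(1-h^2))$. Integrating it from $h=-1$, where $\omega=1$, and from
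$h=2$, we obtain
\begin{equation}\label{sizes}
\begin{array}{lll}
-1<h\le0:& a\approx1+h,& \omega\approx1,\\[2pt]
0\le h\le2,\ h\neq1:\quad& a\approx1,& 1/\omega\approx1+\big|\log|h-1|\big|,\\[2pt]
h\geq2:& a\approx\sqrt h,\quad& \omega\approx\sqrt h .
\end{array}
\end{equation}

\subsection{A vector field with bounded iterates}

We set
\[
\eps=(2+h)^{-1/2},\qquad \kappa=\eps^4(1-h^2)=-1+4\eps^2-3\eps^4,\qquad
D=\kappa\,\partial_a=\eps^4\omega\,(1-h^2)\,\partial_h,
\]
where $\theta$ is kept fixed. By \eqref{omega},
\[
\lambda:=D\omega=-\tfrac14\,\eps^4\omega^3a .
\]
In the three regions of \eqref{sizes}, $|\lambda|$ is comparable to $a$, $\omega^3$ and $1$
respectively.

\begin{lemma}\label{lem:symbols}
For all $k\geq1$ and $j\geq0$,
\begin{gather}
|D^kx|+|D^kv|\lesssim\min(1,|\sin x|+|v|),\label{Dxv}\\
|D^k\omega^{-j}|\lesssim\omega^{-j},\qquad|D^k\lambda|\lesssim|\lambda|,\qquad
|D^{k-1}\partial_a\kappa|\lesssim1 .\label{Dom}
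\end{gather}
\end{lemma}

\begin{proof}
Let $\Ac$ be the smallest algebra of functions of $(\theta,a)\in[0,2\pi]\times J_*$ which
contains
\[
1,\quad\cos x,\quad\sin x,\quad\eps,\quad\eps v,\quad\eps\omega
\]
and is stable under $u\mapsto\overline u$ and $u\mapsto\int_0^\theta u\,\dd\theta'$. The
generators are bounded, so every element of $\Ac$ is bounded. The functions $b$, $\kappa$ and
$\partial_a\kappa=\omega(6\eps^6-4\eps^4)$ belong to $\Ac$. Consider the ideal
$\Ic=\Ac\sin x+\Ac\,\eps v$. By Lemma \ref{lem:key},
\begin{align*}
Dx&=\eps^4(\omega\sin x+bv)\in\Ic,&
Dv&=\eps^4\big(\omega v\cos x-\tfrac14\omega v^3-b\sin x\big)\in\Ic,\\
D\omega&=-\tfrac14\eps^4\omega^2\,\overline{v^2}\in\omega\Ac,&
D\eps&=-\tfrac12\eps^3\omega\kappa\in\eps\Ac .
\end{align*}
Thus $D$ maps the generators into $\Ac$. It is a derivation and commutes with the two
integrations in $\theta$, so $D\Ac\subset\Ac$. This gives the last bound in \eqref{Dom}. The
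same formulas show that $D(\sin x)$ and $D(\eps v)$ lie in $\Ic$. Hence $D\Ic\subset\Ic$, and
\eqref{Dxv} follows.

If $Du\in u\Ac$, then $D^ku\in u\Ac$ for all $k$. This applies to $u=\omega^{-j}$, to
$u=\eps^4\omega^3$, and to $u=\kappa$ since $D\kappa=\kappa\,\partial_a\kappa$. In particular
$|D^ka|=|D^{k-1}\kappa|\lesssim|\kappa|\lesssim a$, by \eqref{sizes}. Leibniz's rule then gives
the bound on $D^k\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disp}}

By the Cauchy-Schwarz inequality and Parseval's identity,
$\sum_{\ell\neq0}|\varphi_\ell|\lesssim\sup_\theta|\partial_\theta\varphi|\lesssim(\eps\omega)^{-1}$.
Moreover $|f_\ell|\le\overline{|f|}$, and $f$ is integrable and locally bounded. In view of
\eqref{sizes}, the series of integrals \eqref{series} converges absolutely, uniformly in $t$.
Hence the $I^{[j]}_{f,\varphi}$ are bounded, each is the derivative of the next, and
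$I^{[0]}_{f,\varphi}=I_{f,\varphi}$. It remains to show, in each chart, that
\begin{equation}\label{goal}
\Big|\int_{J_*}u\,e^{i\tau\omega}\,\dd a\Big|\lesssim|\tau|^{-\gamma},\qquad
u=\omega^{-j}f_{-\ell}\,\varphi_\ell,
\end{equation}
for $\ell\neq0$ and $|\tau|\geq1$. Indeed, we can then take $\tau=\ell t$ and sum over $\ell$.

\medskip
\noindent\emph{(i) The amplitude.} Let $k=N$ in $U_\circ$ and $k=n$ in $U_\pm$, and put
$|u|_k=\sum_{k'\le k}|D^{k'}u|$. By the chain rule, for $k'\geq1$, $D^{k'}f$ is a sum of terms
$\partial^\alpha f$ with $1\le|\alpha|\le k'$, each multiplied by $|\alpha|$ factors of the
form \eqref{Dxv}. The same holds for $\varphi$, and $D$ commutes with taking Fourier
coefficients. Lemma \ref{lem:symbols} therefore gives
\begin{equation}\label{amp1}
|u|_k\lesssim\omega^{-j}\sum_{|\alpha|\le k}\overline{|\partial^\alpha f|} .
\end{equation}
For $h\le0$ we have $|x|+|v|\lesssim\sqrt a$, taking $x\in[-\pi/2,\pi/2]$. By flatness, each of
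the above terms is then $O(a^{(p+1)/2})$, and so is $f-f(0,0)$. The constant $f(0,0)$ does not
affect $f_{-\ell}$. Treating $\varphi$ likewise, we get
\begin{equation}\label{amp2}
|u|_N\lesssim a^{\frac{p+1}2+\frac{q+1}2}=a^{\gamma-1}\qquad\text{for }h\le0 .
\end{equation}

\noindent\emph{(ii) Integration by parts.} We have
$e^{i\tau\omega}=(1+i\tau\lambda)^{-1}(1+D)e^{i\tau\omega}$. The transpose of this operator is
\[
Pu=(1-\partial_a\kappa-D)\,\frac{u}{1+i\tau\lambda}.
\]
By \eqref{Dom}, the function $(1+i\tau\lambda)^{-1}$ and its iterated $D$-derivatives are
$O(\langle\tau\lambda\rangle^{-1})$. Hence
$|P^{k'}u|\lesssim\langle\tau\lambda\rangle^{-k'}|u|_k$ for $k'\le k$. Integrating by parts $k$
times, we obtain
\begin{equation}\label{ipp}
\Big|\int_{J_*}u\,e^{i\tau\omega}\,\dd a\Big|
=\Big|\int_{J_*}(P^ku)\,e^{i\tau\omega}\,\dd a\Big|
\lesssim\int_{J_*}\frac{|u|_k}{\langle\tau\lambda\rangle^{k}}\,\dd a .
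\end{equation}
There are no boundary terms. They are $O(|\kappa|\,|u|_k)$. At $h=\pm1$, $\kappa$ vanishes
linearly in $h$, while $|u|_k$ grows at most like a power of a logarithm. At infinity, $\kappa$
is bounded and $|u|_k$ is integrable by \eqref{amp1}, so that it tends to zero along a sequence.

\medskip
\noindent\emph{(iii) Conclusion.} We use $|\lambda|\approx a$ and \eqref{amp2} for $h\le0$. We
use \eqref{amp1} in the other two regions, with $|\lambda|\approx\omega^3$ and
$\dd a=\dd h/\omega$ for $0\le h\le2$, and with $|\lambda|\approx1$ for $h\geq2$. The
right-hand side of \eqref{ipp} is then bounded by a constant times
\[
\int_0^\infty\frac{a^{\gamma-1}}{\langle\tau a\rangle^{N}}\,\dd a
+\frac1{|\tau|^{k}}\int_0^2\frac{\dd h}{\omega^{3k+j+1}}
+\frac{\|f\|_{W^{n,1}}}{|\tau|^{n}} .
\]
The first term is a constant times $|\tau|^{-\gamma}$, by scaling, because $N>\gamma$. The
second integral converges, since $1/\omega$ is logarithmic at $h=1$. As $k\geq n\geq\gamma$,
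this proves \eqref{goal} and the theorem. \qed

\end{document}
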